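\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cadlag}{\gamma^\sharp}
\newcommand{\caglad}{\gamma^\flat}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE \scshape A short proof of the existence of\\[.3em] L\'evy-Loewner traces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.75cm}

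\begin{center}
\begin{minipage}{0.85\textwidth} \footnotesize
{\scshape Abstract.}
A theorem of Peltola and Schreuder states that the chordal Loewner chain of a L\'evy process with diffusivity $\kappa \neq 8$ has a c\`adl\`ag trace, and that its inverse maps extend continuously to the real line at all times. For $\kappa<8$ they assume an Ahlfors regularity condition on the jump measure.

\qquad
We give a short proof that applies to all $\kappa \neq 8$ and all jump measures at once. It rests on It\^o's formula for the function $|z|^s$. Along the backward flow this gives a derivative estimate at fixed times, which a stopping time argument makes uniform in time. Along the forward flow it gives an occupation time bound, which controls the lengths of hyperbolic geodesics. The same derivative estimate shows that for $\kappa \neq 4$ the complement of the hull at a fixed time is a H\"older domain, with an exponent that depends only on $\kappa$.
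\end{minipage}
\end{center}

\bigskip
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec: intro}

This article is about the hulls that the chordal Loewner equation produces from a L\'evy process. For the driver $\sqrt{\kappa}B$, where $B$ is a Brownian motion, these are the hulls of $\mathrm{SLE}_\kappa$, and they come from a continuous curve. This was proved by Rohde \& Schramm~\cite{RS05} for $\kappa\neq 8$ and by Lawler, Schramm \& Werner~\cite{LSW04} for $\kappa=8$. A jump of the driver moves the point of growth to another place on the boundary, so in the presence of jumps one can only hope for a c\`adl\`ag curve.

Drivers with a symmetric stable component were studied in~\cite{ROKG06, GW08}, and Guan \& Winkel conjectured that such a curve exists. Chen \& Rohde~\cite{CR09} proved this for symmetric stable drivers. Guan's preprint~\cite{Gua07} treats the sum of $\sqrt\kappa B$ and a symmetric stable process for $\kappa\notin\{4,8\}$, using the backward flow and a fine description of the increments of stable paths. The most general result we know of is due to Peltola \& Schreuder~\cite[Theorem~1.4]{PS24}. It covers all L\'evy drivers with $\kappa>8$, and those with $\kappa<8$ whose jump measure $\nu$ makes $v^2\,\nu(\ud v)$ upper Ahlfors regular near the origin. Following~\cite{MSY21, Yua21}, they estimate negative moments of the derivative of the forward flow on a grid. They do so for small jumps, in three regimes of $\kappa$, and afterwards restore the drift and the large jumps.

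Our aim is a short proof of their theorem. The proof does not distinguish between regimes of $\kappa$, and it needs no hypothesis on $\nu$.

\medskip
{\bf Statements of main results.}
Let $W$ be a real L\'evy process, with L\'evy-It\^o decomposition
\begin{align} \label{eq: driver}
W(t) = at + \sqrt{\kappa}\,B(t) + \int_{|v|\le 1} v\,\widetilde N(t,\ud v) + \int_{|v|>1} v\,N(t,\ud v).
\end{align}
Here $a\in\bR$ and $\kappa\ge0$. The Poisson random measure $N$ is independent of $B$, its intensity $\nu$ satisfies $\int (1\wedge v^2)\,\nu(\ud v)<\infty$, and $\widetilde N$ is its compensated version. For $z$ in the closure of the upper half-plane $\bH$, the Loewner equation
\begin{align} \label{eq: LE} \tag{LE}
g_t(z) = z + \int_0^t \frac{2\,\ud u}{g_u(z)-W(u)}
\end{align}
has a unique solution up to the time $\tau(z)$ at which the denominator ceases to be bounded away from zero. The hull is $K_t=\{z\in\overline\bH : \tau(z)\le t\}$. The map $g_t$ is a conformal bijection from $H_t:=\bH\setminus K_t$ to $\bH$, and we write $f_t:=g_t^{-1}$.

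\begin{defn} \label{def: generated}
Let $\cadlag\colon[0,T]\to\overline\bH$ be c\`adl\`ag, and put $\caglad(t):=\cadlag(t-)$ and $\caglad(0):=\cadlag(0)$. The curve $\cadlag$ \emph{generates} the Loewner chain on $[0,T]$ if $H_t$ is the unbounded component of $\bH\setminus\caglad[0,t]$ for every $t\le T$.
\end{defn}

\begin{thm} \label{thm: trace}
Let $W$ be any L\'evy process with $\kappa\neq8$, and let $T>0$. With probability one,
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \label{item: trace}
a c\`adl\`ag curve generates the Loewner chain on $[0,T]$;
\item \label{item: extension}
simultaneously for all $t\le T$, the map $f_t$ has a continuous extension that takes $\overline\bH$ onto $\overline{H_t}$.
\end{enumerate}
\end{thm}

This is~\cite[Theorem~1.4]{PS24} without the Ahlfors condition. The estimate behind it also gives the second main result of that paper,~\cite[Theorem~1.5]{PS24}, with a deterministic exponent in place of a random one.

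\begin{thm} \label{thm: Holder}
For each $\kappa\neq4$ there is $\theta=\theta(\kappa)\in(0,1)$ with the following property. If $W$ is a L\'evy process with diffusivity $\kappa$ and $t>0$ is fixed, then with probability one,
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \label{item: Holder}
there is $C<\infty$ such that $|f_t(z)-f_t(w)|\le C\max\{|z-w|^\theta,|z-w|\}$ for all $z,w\in\bH$, and $f_t$ has a continuous extension that takes $\overline\bH$ onto $\overline{H_t}$;
\item \label{item: dimension}
$\partial K_t$ has Hausdorff dimension less than $2$, and hence zero area.
\end{enumerate}
\end{thm}

\medskip
{\bf Strategy.}
The proof of Theorem~\ref{thm: trace} has three ingredients.

\emph{The jumps are an error term.} For $0<s<2$, the jumps and the drift contribute only $o(|z|^{s-2})$, as $z\to0$, to It\^o's formula for $|z|^s$. A factor $e^{-Ct}$ absorbs the rest. So the backward moment bound for $\mathrm{SLE}_\kappa$ persists, with an arbitrarily small loss in the exponent, for every driver with bounded jumps (Proposition~\ref{prop: moment}). No time change, change of measure, or concatenation at large jumps is needed.

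\emph{Fixed-time estimates suffice.} Peltola \& Schreuder turn to the forward flow because a L\'evy path cannot be interpolated between dyadic times as a Brownian path can. We do not interpolate. We stop when $|f_t'(W(t)+\ii y)|$ first becomes large. By the strong Markov property it then stays large, on average, for a time $y^2$, and the fixed-time bound makes this unlikely (Proposition~\ref{prop: tip}).

\emph{Geodesics lengthen mainly when the driver is near.} For item~\ref{item: extension} we follow a weighted length of the hyperbolic geodesic from a point $z$ towards infinity. For some $s>0$, it grows at a rate of at most a constant times $1+|g_t(z)-W(t)|^{s-2}$ (Lemma~\ref{lem: geodesic}). The same It\^o formula bounds all moments of the time integral of this rate (Proposition~\ref{prop: occupation}).

In~\cite{PS24}, item~\ref{item: extension} is instead deduced from item~\ref{item: trace}, through the deterministic statement that a c\`adl\`ag trace forces local connectedness (\cite[Proposition~1.2]{PS24}; see also~\cite[Theorem~1.8]{PS26}). We avoid this route. Guan~\cite{Gua07} pointed out that a c\`adl\`ag curve can generate a comb. Appendix~\ref{app: comb} describes a comb with a c\`adl\`ag trace and a c\`adl\`ag driver, for which that statement, as we read it, fails. Our proofs do not depend on the appendix.

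Several of our tools are borrowed. The backward observable, and the passage from a derivative bound at the tip to a curve, come from~\cite{RS05}. Supermartingale versions of the observable for drivers with small jumps appear in~\cite{Gua07} and~\cite[Section~3]{PS24}. For stable processes, the action of the generator on $|z|^s$ is estimated in~\cite{GW08, CR09, Gua07}. Bounding a hitting probability by an occupation time is a standard device for Markov processes, and the moment recursion in Section~\ref{sec: forward} is that of Kac and Khas'minskii~\cite{Kha59}. Our weighted length is of the type used by Gehring \& Martio~\cite{GM85}, and our averaging over discs plays the role of the grid in~\cite{MSY21, Yua21, PS24}. We have not seen Lemma~\ref{lem: geodesic}, or this use of the stopping time argument, elsewhere.

\section{Loewner chains: basic properties and a criterion for the trace}
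\label{sec: deterministic}

This section is deterministic. Section~\ref{subsec: basics} recalls standard facts, Section~\ref{subsec: criterion} states two hypotheses that imply the conclusions of Theorem~\ref{thm: trace}, and Sections~\ref{subsec: geodesics}--\ref{subsec: proof criterion} prove this implication.

We fix $T>0$ and a c\`adl\`ag function $W$ with $W(0-)=W(0)=0$, and set
\begin{align*}
M:=\max\Big\{1,\ \sqrt T,\ \sup_{t\le T}|W(t)|\Big\}.
\end{align*}
Times lie in $[0,T]$. The notation $A\lesssim A'$ means $A\le CA'$, where $C$ may depend on the function $W$ and on fixed parameters, but not on the times and points under consideration.

\subsection{The flow and its distortion}
\label{subsec: basics}

For $z\in H_t$ and $w=x+\ii y\in\bH$, write
\begin{align*}
Z_t=Z_t(z):=g_t(z)-W(t)=X_t+\ii Y_t,\qquad S_t:=\frac{Y_t}{|Z_t|},\qquad D_t(w):=y\,|f_t'(w)|.
\end{align*}
The map $f_t$ is obtained by solving~\eqref{eq: LE} backward in time, a direction in which imaginary parts increase. Consequently $f_t(w)$ and its $w$-derivatives are locally Lipschitz in $(t,w)$, and $\partial_t f_t(w)=-2f_t'(w)/(w-W(t))$. Here and below, time derivatives are taken away from the countably many jumps of $W$. Differentiating~\eqref{eq: LE}, and using $D_t(g_t(z))=Y_t/|g_t'(z)|$, we get
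\begin{align} \label{eq: flow}
\frac{\ud}{\ud t}\log Y_t=-\frac{2}{|Z_t|^2},\qquad
\frac{\ud}{\ud t}\log |g_t'(z)|=-\re\frac{2}{Z_t^2},\qquad
\frac{\ud}{\ud t}\log D_t(g_t(z))=-\frac{4S_t^2}{|Z_t|^2}.
\end{align}
So $D$ decreases along the flow, and $Y_t^2$ decreases at rate at most $4$. Hence
\begin{align} \label{eq: D bounded}
D_t(w)\le\im f_t(w)\le\sqrt{y^2+4t}.
\end{align}
If $z\in\bH$ and $\tau(z)<\infty$, then $\liminf_{t\uparrow\tau(z)}|Z_t|=0$, and therefore $Y_t\downarrow0$ as $t \uparrow \tau(z)$.

Koebe's one-quarter theorem gives
\begin{align} \label{eq: Koebe}
B\big(f_t(w),\tfrac14 D_t(w)\big)\subset H_t .
\end{align}
Bieberbach's inequality, transferred to $\bH$, reads $|f_t''(w)/f_t'(w)|\le 3/y$; see~\cite[Chapter~1]{Pom92} for both results. Together with the equation for $\partial_tf_t$, it yields
\begin{align} \label{eq: distortion}
|\nabla_w\log D_t(w)|\le \frac4y,\qquad |\partial_t\log D_t(w)|\le\frac{8}{y^2}.
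\end{align}

\begin{lem} \label{lem: displacement}
Suppose that $|W-c|\le\rho$ on $[t_1,t_2)$ and that $t_2-t_1\le\rho^2$. If $z\in H_{t_2}$, then any two values of $u\mapsto\max\{|g_u(z)-c|,2\rho\}$ on $[t_1,t_2]$ differ by at most $2\rho$.
\end{lem}

\begin{proof}
Outside $B(c,2\rho)$ the point $g_u(z)$ moves at speed at most $2/\rho$.
\end{proof}

Taking $c=0$ and $\rho=M$ shows that $K_T$ is bounded and that
\begin{align} \label{eq: proper}
\big|\,|f_t(w)|-|w|\,\big|\le 4M .
\end{align}
It also shows that $|Z_u(f_t(w))|\ge1$ for all $u\le t$ when $|w|\ge5M$. The same is true when $y\ge1$. So~\eqref{eq: flow} gives
\begin{align} \label{eq: far}
|f_t'(w)|\le e^{2T}\qquad\text{if } |w|\ge 5M\text{ or } y\ge1.
\end{align}

\subsection{Sufficient condition for the trace and the boundary extension}
\label{subsec: criterion}

For $s\in(0,1)$ and $z\in\bH$, define the occupation integral
\begin{align*}
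J_s(z):=\int_0^{T\wedge\tau(z)}|Z_u(z)|^{s-2}\,\ud u .
\end{align*}

\begin{prop} \label{prop: criterion}
Let $\theta\in(0,1)$ and $s=\theta/16$. Assume that
\begin{enumerate}[label=\textnormal{(H\arabic*)}]
\item \label{H1} $D_t(W(t)+\ii y)\lesssim y^\theta$ for $t\le T$ and $0<y\le1$;
\item \label{H2} $J_s^{16}$ is integrable, with respect to area, over bounded subsets of $\bH$.
\end{enumerate}
Then items~\ref{item: trace} and~\ref{item: extension} of Theorem~\ref{thm: trace} hold, with $\cadlag(t)=f_t(W(t))$ and $\caglad(t)=f_t(W(t-))$.
\end{prop}

\subsection{Weighted length of hyperbolic geodesics}
\label{subsec: geodesics}

For $w\in\bH$ with $\im w\le1$, put
\begin{align*}
\Phi_t(w):=1+\int_{\im w}^1 D_t(\re w+\ii y)^{1/2}\,\frac{\ud y}{y}.
\end{align*}
With exponent $1$ in place of $1/2$, the integral would be the Euclidean length of a geodesic arc in $H_t$. The smaller exponent gives extra weight to the parts of the arc that are close to $\partial H_t$.

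\begin{lem} \label{lem: geodesic}
Assume~\ref{H1} and let $s=\theta/16$. If $z\in H_t$ and $\im g_t(z)\le1$, then
\begin{align*}
\Phi_t(g_t(z))\lesssim 1+\int_0^t|Z_u(z)|^{s-2}\,\ud u .
\end{align*}
\end{lem}

\begin{proof}
Let $u_0\le t$ be the first time at which $Y_u\le1$. Then $\Phi_{u_0}(g_{u_0}(z))\le3$, because either $Y_{u_0}=1$, or $u_0=0$ and $D_0(x+\ii y)=y$. The function $u\mapsto\Phi_u(g_u(z))$ is Lipschitz on $[u_0,t]$, so it suffices to bound its derivative by a constant times $1+|Z_u|^{s-2}$.

We drop the index $u$ from $X,Y,Z$. Let $x_u:=\re g_u(z)$. For $Y\le y\le1$ put $\zeta:=X+\ii y$, and note that $|\zeta|\ge\max\{y,|Z|\}$. Let $F:=D_u^{1/2}$. Unless another argument is shown, $F$ and its partial derivatives are evaluated at $x_u+\ii y=W(u)+\zeta$.

{\bf Step 1: Differentiation.}
At the point $W(u)+\zeta$ the flow has velocity $2/\zeta$. Since $F$ decreases along the flow,
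\begin{align*}
\partial_uF+\frac{2X}{|\zeta|^2}\,\partial_xF-\frac{2y}{|\zeta|^2}\,\partial_yF\le0 .
\end{align*}
Moreover $\dot x_u=2X/|Z|^2$ and $0\le|\zeta|^2-|Z|^2\le y^2$, while $|\partial_xF|\le2F/y$ by~\eqref{eq: distortion}. Therefore
\begin{align*}
\partial_uF+\dot x_u\,\partial_xF
\;\le\;2X\Big(\frac1{|Z|^2}-\frac1{|\zeta|^2}\Big)\partial_xF+\frac{2y}{|\zeta|^2}\,\partial_yF
\;\le\;\frac{4yF}{|Z|\,|\zeta|^2}+\frac{2y}{|\zeta|^2}\,\partial_yF .
\end{align*}
We integrate against $\ud y/y$ over $[Y,1]$ and add the term coming from the lower limit, where $\dot Y/Y=-2/|Z|^2$:
\begin{align*}
\frac{\ud}{\ud u}\Phi_u(g_u(z))\le\frac{2F(x_u+\ii Y)}{|Z|^2}+\int_Y^1\frac{4F}{|Z|\,|\zeta|^2}\,\ud y+\int_Y^1\frac{2\,\partial_yF}{|\zeta|^2}\,\ud y .
\end{align*}
Now integrate the last term by parts. The boundary term at $y=Y$ cancels the first term on the right, and the one at $y=1$ is at most $2F(x_u+\ii)$. The new integrand is $4yF/|\zeta|^4\le 4F/(|Z|\,|\zeta|^2)$. Thus
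\begin{align} \label{eq: Phi derivative}
\frac{\ud}{\ud u}\Phi_u(g_u(z))\le 2F(x_u+\ii)+\frac{8}{|Z|}\int_Y^1\frac{F}{|\zeta|^2}\,\ud y .
\end{align}

{\bf Step 2: Comparison with the tip.}
Join $\ii y$ to $\zeta$ by the three segments through $\ii|\zeta|$ and $X+\ii|\zeta|$, and translate this path by $W(u)$. By~\eqref{eq: distortion}, $\log D_u$ varies along it by at most $4+8\log(|\zeta|/y)$. So~\ref{H1} gives $D_u(W(u)+\zeta)\lesssim y^\theta(|\zeta|/y)^8$. Also $D_u(W(u)+\zeta)\lesssim1$ by~\eqref{eq: D bounded}. Hence
\begin{align*}
F\lesssim D_u(W(u)+\zeta)^{1/16}\lesssim y^{s-1/2}\,|\zeta|^{1/2}.
\end{align*}
Since $0<s<1$, the substitution $y=|Z|\,r$ shows that the right side of~\eqref{eq: Phi derivative} is at most a constant times
\begin{equation*}
1+\frac1{|Z|}\int_0^\infty \frac{y^{s-1/2}}{\max\{y,|Z|\}^{3/2}}\,\ud y\;\lesssim\;1+|Z|^{s-2}. \qedhere
\end{equation*}
\end{proof}

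\subsection{Proof of Proposition~\ref{prop: criterion}}
\label{subsec: proof criterion}

We first extend the maps and then construct the curve.

\begin{proof}[Proof of item~\ref{item: extension}]
Fix $R>0$, and consider $w=x+\ii y$ in the box $\{|x|\le R,\ 0<y\le1\}$. Put $z=f_t(w)$ and $r=D_t(w)/4$. By~\eqref{eq: Koebe}, each $Z_u(\cdot)$ with $u\le t$ maps $B(z,r)$ holomorphically into $\bH$. For $z'\in B(z,r/2)$, the Schwarz lemma gives
\begin{align*}
|Z_u(z')-Z_u(z)|\le\tfrac12\,\big|Z_u(z')-\overline{Z_u(z)}\big|,\qquad\text{so that}\qquad |Z_u(z')|\le3\,|Z_u(z)| .
\end{align*}
Lemma~\ref{lem: geodesic} then shows that $\Phi_t(w)\lesssim1+J_s(z')$ for every $z'\in B(z,r/2)$. All these discs lie in one bounded set, by~\eqref{eq: D bounded} and~\eqref{eq: proper}. Integrating the $16$th power over $z'$ and using~\ref{H2}, we find
\begin{align*}
D_t(w)^2\,\Phi_t(w)^{16}\lesssim1,\qquad\text{that is,}\qquad D_t(w)^{1/4}\lesssim\Phi_t(w)^{-2}.
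\end{align*}
We have $\partial_y(1/\Phi_t)=\Phi_t^{-2}D_t^{1/2}/y$ and $0<1/\Phi_t\le1$. It follows that
\begin{align} \label{eq: three quarters}
\int_0^1D_t(x+\ii y)^{3/4}\,\frac{\ud y}{y}\;\lesssim\;\int_0^1\partial_y\frac{1}{\Phi_t(x+\ii y)}\,\ud y\;\le\;1\qquad\text{for } |x|\le R .
\end{align}

Now fix $t$, and let $\delta(\eta)$ be the supremum of $D_t$ over $\{|x|\le R,\ 0<y\le\eta\}$. For $\varepsilon>0$, the points of the box where $D_t\ge\varepsilon$ are sent by $f_t$ into a compact subset of $H_t$, by~\eqref{eq: Koebe} and~\eqref{eq: proper}. The image of that compact set under $g_t$ is at positive distance from $\bR$. So $\delta(\eta)\to0$ as $\eta\to0$. By~\eqref{eq: three quarters},
\begin{align*}
\sup_{|x|\le R}\int_0^\eta|f_t'(x+\ii y)|\,\ud y\lesssim\delta(\eta)^{1/4}\longrightarrow0 .
\end{align*}
Thus $f_t(x+\ii y)$ converges as $y\to0$, locally uniformly in $x$, and $f_t$ extends continuously to $\overline\bH$. The extension is proper by~\eqref{eq: proper}, so its image is closed and equals $\overline{H_t}$.
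\end{proof}

\begin{proof}[Proof of item~\ref{item: trace}]
Put $\cadlag(t):=f_t(W(t))$. Integrating~\ref{H1} gives $|f_t(W(t)+\ii y)-\cadlag(t)|\lesssim y^\theta$. For fixed $y$, the function $t\mapsto f_t(W(t)+\ii y)$ is c\`adl\`ag, with left limits $f_t(W(t-)+\ii y)$. So the uniform limit $\cadlag$ is c\`adl\`ag, and $\caglad(t)=f_t(W(t-))$.

For $u\le t$, the point $\caglad(u)$ lies in $f_u(\bR)\subset\partial H_u$, and so it is not in $H_t$. We claim that
\begin{align} \label{eq: boundary in trace}
\bH\cap\partial H_t\subset\caglad[0,t].
\end{align}
Given this, $H_t$ is connected, open, and relatively closed in $\bH\setminus\caglad[0,t]$, so it is a component of that set. The other components lie in the bounded set $K_t$, which proves item~\ref{item: trace}.

To prove~\eqref{eq: boundary in trace}, let $z\in\bH\cap\partial H_t$ and choose $z_n\in H_t$ with $z_n\to z$. Put $\sigma:=\tau(z)\in(0,t]$ and $c:=W(\sigma-)$. Given $\rho>0$, choose $u<\sigma$ such that $\sigma-u\le\rho^2$, $|W-c|\le\rho$ on $[u,\sigma)$, and $|Z_u(z)|<\rho$. For large $n$ we have $|g_u(z_n)-c|<2\rho$, and then $|g_\sigma(z_n)-c|\le4\rho$ by Lemma~\ref{lem: displacement}. Hence $g_\sigma(z_n)\to c$. Since $f_\sigma$ is continuous on $\overline\bH$, we conclude that $z=f_\sigma(c)=\caglad(\sigma)$.
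\end{proof}

\section{Estimates for the backward flow with bounded jumps}
\label{sec: backward}

The purpose of this section is to verify~\ref{H1} and to prove the derivative bound needed for Theorem~\ref{thm: Holder}. Both come from one moment estimate.

Here and in Section~\ref{sec: forward}, $W$ is a L\'evy process whose jump measure $\nu$ has bounded support. The bound need not be small. After changing $a$, we can write
\begin{align*}
W(t)=at+\sqrt\kappa\,B(t)+\int v\,\widetilde N(t,\ud v),\qquad\text{where}\quad\int v^2\,\nu(\ud v)<\infty .
\end{align*}
In particular $\EX[M^2]<\infty$ by Doob's inequality, and $\EX|W(u)|\le C\sqrt u$ for $u\le1$. The letters $c,C$ denote positive deterministic constants that depend only on the law of $W$, on $T$, and on the chosen parameters. Filtrations satisfy the usual conditions.

\subsection{It\^o's formula for powers of the modulus}

We treat both directions of the flow together. The upper sign refers to the forward flow and the lower sign to the backward flow.

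\begin{lem} \label{lem: Ito}
Let $s\in(0,2)$ and $\varepsilon>0$. Let $Z$ be a solution, possibly stopped, of
\begin{align*}
\ud Z_u=\pm\Big(\frac{2}{Z_u}\,\ud u-\ud W(u)\Big)
\end{align*}
whose imaginary part is bounded below by a positive constant, and put $S_u=\im Z_u/|Z_u|$. Then $|Z_t|^s-\int_0^tb_u|Z_u|^{s-2}\,\ud u$ is a local martingale, for a process $b$ that satisfies
\begin{align*}
|b_u-m_\pm|\le\varepsilon+(\kappa+8)\,S_u^2+C_\varepsilon|Z_u|^2,\qquad m_\pm:=\tfrac\kappa2\,s(s-1)\pm2s .
\end{align*}
The constant $C_\varepsilon$ depends only on $\varepsilon,s,a,\nu$. If $s\le1$, the local martingale is a martingale.
\end{lem}

\begin{proof}
The function $\phi(z)=|z|^s$ is smooth on $\bH$. Let $R(z,v):=\phi(z+v)-\phi(z)-v\,\partial_x\phi(z)$. It\^o's formula gives the local martingale property with
\begin{align*}
b&=\pm2s(1-2S^2)+\tfrac\kappa2\,s\big(s-1+(2-s)S^2\big)+e(Z),\\
e(z)&:=|z|^{2-s}\Big(\mp a\,\partial_x\phi(z)+\int R(z,\mp v)\,\nu(\ud v)\Big).
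\end{align*}
The coefficient of $S^2$ has modulus at most $\kappa+8$, so it remains to bound $e$.

Let $q:=\max\{s,1\}<2$. If $|z|=1$, then $|R(z,v)|\le C\min\{v^2,|v|^q\}$. This follows from Taylor's theorem when $|v|\le1/2$, and from bounding the three terms separately when $|v|>1/2$. By homogeneity, for all $z\in\bH$,
\begin{align*}
|e(z)|\le2|a|\,|z|+C\int v^2\,\min\big\{1,\ |z/v|^{2-q}\big\}\,\nu(\ud v).
\end{align*}
The right side is $O(1+|z|)$, and by dominated convergence it tends to $0$ as $z\to0$. Hence $|e(z)|\le\varepsilon+C_\varepsilon|z|^2$.

If $s\le1$, then $\phi$ is Lipschitz on the half-plane in which $Z$ moves. The stochastic integrals against $B$ and $\widetilde N$ are then square-integrable martingales.
\end{proof}

\subsection{Derivative moments at a fixed time}

Set
\begin{align*}
p:=\kappa+4,\qquad\beta(s):=-\tfrac12m_-=s-\tfrac\kappa4\,s(s-1).
\end{align*}

\begin{prop} \label{prop: moment}
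Let $s\in(0,2)$ and $\beta<\beta(s)$. For $t\le T$ and $w=x+\ii y$ with $0<y\le1$,
\begin{align*}
\EX\big[D_t(W(t)+w)^p\big]\le C\,y^\beta\,|w|^s .
\end{align*}
\end{prop}

\begin{proof}
The reversed process $\hat W(u):=W(t)-W((t-u)-)$, $u\in[0,t]$, has the same law as $W$ on $[0,t]$, see~\cite[Lemma~II.2]{Ber96}. Let $z=f_t(W(t)+w)$, and put
\begin{align*}
\hat Z_u:=g_{t-u}(z)-W((t-u)-)=w-\int_0^u\frac{2\,\ud r}{\hat Z_r}+\hat W(u).
\end{align*}
In the filtration of $\hat W$, Lemma~\ref{lem: Ito} applies to $\hat Z$ with the lower sign. Write $\hat Y=\im\hat Z$ and $\hat S=\hat Y/|\hat Z|$, and let $U_u:=\exp(-4\int_0^u\hat S_r^2\,|\hat Z_r|^{-2}\,\ud r)$. By~\eqref{eq: flow},
\begin{align*}
\frac{\ud}{\ud u}\log\hat Y_u=\frac{2}{|\hat Z_u|^2}\qquad\text{and}\qquad D_t(W(t)+w)=\hat Y_t\,U_t .
\end{align*}
Take $\varepsilon=2(\beta(s)-\beta)$, so that $m_-+\varepsilon=-2\beta$, and consider
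\begin{align*}
Q_u:=e^{-C_\varepsilon u}\,U_u^p\,\hat Y_u^\beta\,|\hat Z_u|^s .
\end{align*}
The first three factors are continuous and of finite variation. So the drift of $Q$ is
\begin{align*}
\frac{Q_u}{|\hat Z_u|^2}\Big(b_u-C_\varepsilon|\hat Z_u|^2-4p\,\hat S_u^2+2\beta\Big)\le\frac{Q_u}{|\hat Z_u|^2}\,(\kappa+8-4p)\,\hat S_u^2\le0 .
\end{align*}
A non-negative local supermartingale is a supermartingale, and hence $\EX[Q_t]\le Q_0=y^\beta|w|^s$. Finally, we have $\beta+s<4+\kappa/16\le p$ and $\hat Y_t\le\min\{|\hat Z_t|,\sqrt{1+4T}\}$. Therefore $(\hat Y_tU_t)^p\le C\,Q_t$.
\end{proof}

The two exceptional values of $\kappa$ enter through the identities
\begin{align} \label{eq: exponents}
\beta(s)+s-2=\tfrac14(s-1)(8-\kappa s),\qquad\beta(s)-1=\tfrac14(s-1)(4-\kappa s).
\end{align}
If $\kappa\neq8$, the first expression is positive for $s$ close to $1$ on the appropriate side. If $\kappa\neq4$, the same holds for the second.

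\subsection{Estimate at the tip, uniformly in time}

\begin{prop} \label{prop: tip}
If $\kappa\neq8$, there is $\theta\in(0,1)$, depending only on $\kappa$, such that~\ref{H1} holds almost surely.
\end{prop}

\begin{proof}
By~\eqref{eq: exponents} we can choose $s\in(0,2)$, $\beta<\beta(s)$, and $\theta\in(0,1)$ with $p\theta<\beta+s-2$. Fix $y\in(0,1]$. The process $V_t:=D_t(W(t)+\ii y)$ is adapted and right-continuous, so
\begin{align*}
\sigma:=\inf\{t\ge0 : V_t>y^\theta\}
\end{align*}
is a stopping time, and $V_\sigma\ge y^\theta$ on $\{\sigma\le T\}$. On this event,~\eqref{eq: distortion} gives
\begin{align*}
V_{\sigma+u}\ge y^\theta\exp\Big(-8-\frac{4\,|W(\sigma+u)-W(\sigma)|}{y}\Big)\qquad\text{for } 0\le u\le y^2 .
\end{align*}
For such $u$ we have $\EX|W(u)|\le Cy$. The strong Markov property and Jensen's inequality therefore yield $\EX[V_{\sigma+u}^p\,;\,\sigma\le T]\ge c\,y^{p\theta}\,\PR[\sigma\le T]$. We integrate over $u$ and apply Proposition~\ref{prop: moment} with $T+1$ in place of $T$:
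\begin{align*}
c\,y^{2+p\theta}\,\PR[\sigma\le T]\;\le\;\EX\int_0^{T+1}V_t^p\,\ud t\;\le\;C\,y^{\beta+s}.
\end{align*}
So the probabilities $\PR[\sigma\le T]$ are summable along $y=2^{-n}$. By the Borel-Cantelli lemma, almost surely $\sup_{t\le T}D_t(W(t)+\ii2^{-n})\le2^{-n\theta}$ for all large $n$. Up to a constant factor,~\eqref{eq: distortion} extends this to all $y\in(0,1]$.
\end{proof}

\subsection{Estimate along the real line at a fixed time}

\begin{prop} \label{prop: Holder derivative}
If $\kappa\neq4$, there is $\theta\in(0,1)$, depending only on $\kappa$, such that for each fixed $t\le T$, almost surely
\begin{align} \label{eq: Holder derivative}
|f_t'(x+\ii y)|\lesssim\max\{y^{\theta-1},1\}\qquad\text{for all } x+\ii y\in\bH .
\end{align}
\end{prop}

\begin{proof}
By~\eqref{eq: exponents} we can choose $s\in(0,2)$, $\beta<\beta(s)$, and $\theta\in(0,1)$ with $p\theta<\beta-1$. For each integer $R\ge1$, Proposition~\ref{prop: moment} gives
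\begin{align*}
\EX\sum_{n\ge0}\ \sum_{|j|\le R2^n}\Big(2^{n\theta}D_t\big(W(t)+2^{-n}(j+\ii)\big)\Big)^p\le C_R\sum_{n\ge0}2^{n(p\theta+1-\beta)}<\infty .
\end{align*}
So almost surely, for every $R$, the terms of the double sum are bounded. Take $R\ge6M$. Then~\eqref{eq: distortion} gives $D_t(w)\lesssim y^\theta$ for $|w|\le5M$ and $y\le1$. The remaining points are covered by~\eqref{eq: far}.
\end{proof}

\section{Estimates for the forward flow with bounded jumps}
\label{sec: forward}

We now turn to~\ref{H2}. The estimate involves no derivatives of $g_t$, and it holds for every $\kappa\ge0$.

\begin{prop} \label{prop: occupation}
For every $s\in(0,1)$ and every integer $k\ge1$, we have $A_k:=\sup_{z\in\bH}\EX[J_s(z)^k]<\infty$.
\end{prop}

\begin{proof}
If $s'<s$, then $J_s\le T+J_{s'}$. Since $m_+$ vanishes for at most one $s\in(0,1)$, we may assume that $m_+\neq0$.

{\bf Step 1: First moment.}
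Suppose first that $|z|\le1$. Let $\tau_n:=T\wedge\inf\{u:Y_u\le1/n\}$, so that $\tau_n<\tau(z)$ and $\tau_n\uparrow T\wedge\tau(z)$. The random variable $I_n:=\int_0^{\tau_n}|Z_u|^{s-2}\,\ud u$ is bounded. Lemma~\ref{lem: displacement} gives $|Z_u|\le5M$ for $u\le\tau_n$. Since $S_u^2\le S_u^s$, we also get from~\eqref{eq: flow} that
\begin{align*}
\int_0^{\tau_n}S_u^2\,|Z_u|^{s-2}\,\ud u\le\int_0^{\tau_n}\frac{Y_u^s}{|Z_u|^2}\,\ud u=\frac{Y_0^s-Y_{\tau_n}^s}{2s}\le\frac1{2s}.
\end{align*}
Apply Lemma~\ref{lem: Ito} with the upper sign and $\varepsilon=|m_+|/2$. The martingale property gives
\begin{align*}
m_+\,\EX[I_n]=\EX\big[|Z_{\tau_n}|^s\big]-|z|^s-\EX\int_0^{\tau_n}(b_u-m_+)\,|Z_u|^{s-2}\,\ud u ,
\end{align*}
and therefore
\begin{align*}
\tfrac12|m_+|\,\EX[I_n]\le(1+C_\varepsilon T)\,\EX[(5M)^s]+\frac{\kappa+8}{2s}.
\end{align*}
Letting $n\to\infty$ bounds $\EX[J_s(z)]$ uniformly for $|z|\le1$.

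For general $z$, the integrand of $J_s(z)$ is at most $1$ until $Z$ first enters the unit disc. After a stopping time $\sigma<\tau(z)$, the process $Z$ evolves as the flow started from $Z_\sigma$ and driven by $W(\sigma+\cdot)-W(\sigma)$. So the strong Markov property gives $A_1\le T+\sup_{|z|\le1}\EX[J_s(z)]<\infty$.

{\bf Step 2: Higher moments.}
For $k\ge2$,
\begin{align*}
J_s(z)^k=k\int_0^{T\wedge\tau(z)}|Z_u|^{s-2}\Big(\int_u^{T\wedge\tau(z)}|Z_r|^{s-2}\,\ud r\Big)^{k-1}\ud u .
\end{align*}
By Fubini's theorem and the Markov property at time $u$, we get $A_k\le k\,A_1A_{k-1}$. Thus $A_k\le k!\,A_1^k$.
\end{proof}

\section{Loewner traces for general L\'evy drivers}
\label{sec: main}

We now combine the preceding estimates. Let $W$ be as in~\eqref{eq: driver}. Removing its jumps of modulus greater than $L\ge1$ leaves a L\'evy process with bounded jumps and the same $\kappa$. That process agrees with $W$ on $[0,T]$ with probability $\exp(-T\,\nu(\{|v|>L\}))$, which tends to $1$ as $L\to\infty$. So in both proofs we may assume that $\nu$ has bounded support.

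\begin{proof}[Proof of Theorem~\ref{thm: trace}]
By Proposition~\ref{prop: tip}, hypothesis~\ref{H1} holds almost surely for a deterministic $\theta$. By Proposition~\ref{prop: occupation} with $s=\theta/16$ and $k=16$, and Fubini's theorem, so does~\ref{H2}. Proposition~\ref{prop: criterion} now gives both items.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Holder}]
Take $T=t$, and work on the event that~\eqref{eq: Holder derivative} holds. Given $z,w\in\bH$, let $d=|z-w|$, and join $z$ to $w$ by the three segments through $z+\ii d$ and $w+\ii d$. Integrating~\eqref{eq: Holder derivative} along them gives $|f_t(z)-f_t(w)|\lesssim d^\theta+d$. So $f_t$ extends continuously, and the extension is onto $\overline{H_t}$ by~\eqref{eq: proper}. This proves item~\ref{item: Holder}.

For item~\ref{item: dimension} we use, as in~\cite{PS24}, the following consequence of a theorem of Jones \& Makarov~\cite[Theorem~C.2]{JM95}. If $\Psi$ is a conformal map of the unit disc $\bD$ with $|\Psi'(\xi)|\lesssim(1-|\xi|)^{\theta-1}$ for some $\theta>0$, then $\partial\Psi(\bD)$ has Hausdorff dimension less than $2$.

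Let $\mu(w)=(w-\ii)/(w+\ii)$ and $\Psi=\mu\circ f_t\circ\mu^{-1}$. For $\xi=\mu(w)$ we have $1-|\xi|\le4\im w$. So~\eqref{eq: proper} and~\eqref{eq: Holder derivative} give
\begin{align*}
|\Psi'(\xi)|=\frac{|w+\ii|^2}{|f_t(w)+\ii|^2}\,|f_t'(w)|\lesssim|f_t'(w)|\lesssim(1-|\xi|)^{\theta-1}.
\end{align*}
Thus $\partial H_t$ has dimension less than $2$, and so does $\partial K_t\subset\partial H_t\cup\bR$.
\end{proof}

\appendix

\section{A comb with a c\`adl\`ag trace}
\label{app: comb}

This appendix explains why we do not deduce item~\ref{item: extension} of Theorem~\ref{thm: trace} from item~\ref{item: trace}. The observation that a c\`adl\`ag curve can generate a comb is Guan's~\cite{Gua07}. In the version below, all teeth grow together, and the $n$th tooth grows in steps of size $2^{-n}$.

For $n\ge1$ and $1\le k\le2^n$, let $P_{n,k}$ be the vertical segment $2^{-n}(1+\ii[k-1,k])$. The heights $h_{n,k}=(k-\frac12)2^{-n}$ of the midpoints are distinct. Let $h\colon[0,2]\to[0,1]$ be the continuous non-decreasing inverse of $r\mapsto r+\sum_{h_{n,k}<r}4^{-n}$. It equals $h_{n,k}$ on an interval $I_{n,k}$ of length $4^{-n}$, which we take open on the left and closed on the right. Let $\eta$ run upward along $P_{n,k}$ during $I_{n,k}$, and put $\eta(t)=\ii h(t)$ at all other times.

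On $I_{n,k}$ we have $|\eta-\ii h|\le2^{1-n}$. So $\eta$ is a uniform limit of left-continuous functions with right limits, and it is again such a function. The hull $K_t:=\overline{\eta[0,t]}$ consists of the spine $\ii[0,h(t)]$ and one vertical tooth over each point $2^{-n}$. The height of that tooth is within $2^{-n-1}$ of $h(t)$. In particular $\bH\setminus K_t=\bH\setminus\eta[0,t]$.

A family of hulls is \emph{locally growing} if, for each time $t$ and each $\varepsilon>0$, there are an interval $[t_1,t_2]$ starting at $t$ and one ending at $t$ (where this makes sense) for which a crosscut of $\bH\setminus K_{t_1}$ of diameter less than $\varepsilon$ separates $K_{t_2}\setminus K_{t_1}$ from infinity. By~\cite[Theorem~1.2]{PS26}, such a family, parameterized by capacity, has a c\`adl\`ag driver.

Our family is locally growing. Fix $m$ and put $\rho=2^{-m}$. On each of the finitely many intervals $I_{n,k}$ with $n\le m$ a single isolated slit grows, so small crosscuts exist there. Suppose instead that $(t_1,t_2]$ avoids these intervals and that $h(t_2)-h(t_1)\le\rho/4$. Start at the tip of the $m$th tooth, go up to height $h(t_1)+\rho$, go left to abscissa $-\rho$, and go straight to the point $\ii\max\{h(t_1)-\rho,0\}$. This crosscut has diameter at most $3\rho$. Together with $K_{t_1}\cup\bR$, it encloses all growth during $(t_1,t_2]$.

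The capacity of $K_t$ is strictly increasing, and it is continuous by local growth. After reparameterization we obtain a Loewner chain with a c\`adl\`ag driver that is generated by a c\`adl\`ag curve in the sense of Definition~\ref{def: generated}. Its final domain has boundary
\begin{align*}
\bR\cup\ii[0,1]\cup\bigcup_{n\ge1}\big(2^{-n}+\ii[0,1]\big),
\end{align*}
which is not locally connected at $\ii/2$. By Carath\'eodory's theorem~\cite[Theorem~2.1]{Pom92}, the final inverse map has no continuous extension to $\overline\bH$.

\end{document}
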